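\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\title{\textsc{A Short Proof of the Uniform in $N$ Well-Posedness of the Time-Dependent Hartree-Fock-Bogoliubov Equations in $\mathbb{R}^{1+1}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\lapl}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\Norm}[1]{\big\Vert\, #1 \,\big\Vert}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sh}{\operatorname{sh}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
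\newtheorem{remark}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chong's theorem that the time-dependent Hartree-Fock-Bogoliubov (TDHFB) equations in $\rr^{1+1}$, with pair potential $N^{\beta-1}v(N^\beta x)$, are well-posed uniformly in $N$. We keep the original solution space, but we use no Bourgain spaces, no interpolation and no Kato-Ponce inequality. The potential enters only through $\norm{v}_{L^1}$. As a result, every Sobolev exponent $0<\sigma<\frac12$ is allowed for every $\beta>0$, and the existence time is independent of $\beta$. For quasi-free data, the same estimates and the conservation of particle number give global solutions.
\end{abstract}

\section{Introduction}

Consider $N$ bosons on the line whose evolution is generated by
\begin{align*}
\sum_{i=1}^N\lapl_{x_i}-\frac1N\sum_{1\le i<j\le N}v_N(x_i-x_j),\qquad v_N(x)=N^\beta v(N^\beta x),
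\end{align*}
where $\beta>0$ and $v\in L^1(\rr)$ is real and even. As $N$ grows, $v_N$ concentrates to a multiple of the $\delta$-function, while $\norm{v_N}_{L^1}=\norm{v}_{L^1}$ stays fixed.

The TDHFB equations approximate this evolution by a condensate $\varphi(t,x)$, a Hermitian kernel $\Gamma(t,x,y)$ and a symmetric kernel $\Lambda(t,x,y)$. Let us identify kernels with integral operators, write $\rho_A(x)=A(x,x)$ and $[\kappa(A)](x,y)=v_N(x-y)A(x,y)$, and set
\begin{align*}
H=v_N\ast\rho_\Gamma+\kappa(\Gamma),\qquad P=\kappa(\Lambda),\qquad W=2v_N\ast|\varphi|^2 .
\end{align*}
The equations then read\footnote{This is the system of \cite{GM19,CGMZ} with $\Gamma$ replaced by its complex conjugate. The displays in \cite{Chong} place some of the conjugations differently. Our proof of Theorem \ref{main} does not depend on their placement.}
\begin{subequations}\label{TDHFB}
\begin{align}
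\frac1i\bd_t\varphi=&\ \lapl\varphi-(H-W)\varphi-P\overline\varphi,\\
\frac1i\bd_t\Gamma=&\ (\lapl_x-\lapl_y)\Gamma-[H,\Gamma]-P\overline\Lambda+\Lambda\overline P+[W,\varphi\otimes\overline\varphi],\label{gamma-eq}\\
\frac1i\bd_t\Lambda=&\ \Big(\lapl_x+\lapl_y-\frac1Nv_N(x-y)\Big)\Lambda-H\Lambda-\Lambda\overline H-P\overline\Gamma-\Gamma P\\
&\ +(W(x)+W(y))\,\varphi\otimes\varphi.\nonumber
\end{align}
\end{subequations}
They are due to Grillakis and Machedon \cite{GM13,GM17} and, independently, to Bach, Breteaux, Chen, Fr\"ohlich and Sigal \cite{BBCFS}, who solved them globally for a fixed regular potential. For estimates uniform in $N$ in three dimensions, see \cite{GM17,GM19,CGMZ}.

In one dimension, Chong \cite{Chong} proved uniform well-posedness for every $\beta>0$, with data in $H^\sigma$ where $0<\sigma<\frac12$ and $\beta\sigma<1$. His proof treats the two kernels by different methods. For $\Gamma$, a collapsing estimate is interpolated with the sharp trace theorem. For $\Lambda$, a collapsing estimate with a spacetime pseudodifferential weight is combined with a $TT^\ast$ argument and with interpolation in $X^{s,b}$ spaces, and the potential is absorbed for large $N$. The nonlinear terms are then estimated by the Kato-Ponce inequality in mixed norms.

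In this article we treat the three equations by one argument. If $U(t)$ is the free evolution and $F$ is a forcing term, it suffices to bound the $H^\sigma$ norm of $\int_J dt\ U(-t)F(t)$ over time intervals $J$. This reduction removes both of the main difficulties. First, products need only be differentiated in $L^2$, where finite differences suffice. Second, $v_N(x-y)\Lambda$ is an average of sources carried by the lines $x-y=z$. Local smoothing supplies the derivative transverse to these lines, so $v_N$ is never differentiated.

The individual tools are known. The reduction is the bisection argument of Christ and Kiselev \cite{CK}, in the form of the embedding $V^p\subset U^q$ of Koch and Tataru \cite{KT}. It was used to pass between coordinate systems in few-body Strichartz estimates in \cite{Hong,CGMZ}. The smoothing estimate is that of Kenig, Ponce and Vega \cite{KPV}, and the use of finite differences follows Cazenave and Weissler \cite{CW}. The solution space, and the idea of writing the nonlinearity as an average over shifted diagonals, come from \cite{GM17,Chong}. The global argument follows Tsutsumi's $L^2$ theory \cite{Tsutsumi} and uses the positivity property found in \cite{BBCFS}. We prove everything that we need from these works. The only dispersive estimate that we quote is the scalar Strichartz inequality \cite[Theorem 2.3]{Tao}
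\begin{align}\label{strichartz}
\norm{e^{it\bd_x^2}f}_{L^4(dt)L^\infty(dx)}\lesssim\norm{f}_{L^2(\rr)} .
\end{align}

\section{Notations and Main Statement}\label{notation}

\noindent\textbf{Notations}. Fix $0<\sigma<\frac12$. As in \cite{Chong}, define $\varepsilon\in(0,\frac12)$ by $\sigma=(\frac32-\varepsilon)\varepsilon$; we only use that $0<\varepsilon\le\sigma$. The letter $s$ always stands for $0$ or $\sigma$, and $\varepsilon_s=\min(\varepsilon,s)$. Implicit constants depend only on $\sigma$ unless we say otherwise.

The data space $\XX^s$ consists of the triples $u=(\varphi,\Gamma,\Lambda)\in H^s(\rr)\times H^s(\rr^2)\times H^s(\rr^2)$ with $\Gamma$ Hermitian and $\Lambda$ symmetric. The shifted diagonals of a kernel $K$ are
\begin{align*}
\rho^z_K(t,x):=K(t,x+z,x),\qquad z\in\rr .
\end{align*}
With $\langle\grad_{x,y}\rangle^2=\langle\grad_x\rangle^2+\langle\grad_y\rangle^2$, and with all time norms taken over $[0,T]$, put
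\begin{align*}
\NN^s_T(\varphi):=&\ \norm{\varphi}_{L^\infty(dt)H^s}+\norm{\langle\grad_x\rangle^s\varphi}_{L^4(dt)L^\infty(dx)},\\
\NN^s_T(\Gamma):=&\ \norm{\Gamma}_{L^\infty(dt)H^s}+\norm{\langle\grad_{x,y}\rangle^s\Gamma}_{L^4(dt)L^\infty(dx)L^2(dy)}\\
&+\sup_z\Norm{|\grad_x|^{\frac12}\rho^z_\Gamma}_{L^2(dtdx)}+\sup_z\Norm{|\grad_x|^{\frac12-\varepsilon_s}\rho^z_\Gamma}_{L^2(dtdx)},\\
\NN^s_T(\Lambda):=&\ \norm{\Lambda}_{L^\infty(dt)H^s}+\norm{\langle\grad_{x,y}\rangle^s\Lambda}_{L^4(dt)L^\infty(dx)L^2(dy)}+\sup_z\norm{\rho^z_\Lambda}_{L^4(dt)H^s},
\end{align*}
and let $\NN^s_T(u)$ be their sum. Bessel kernels are integrable, so $\NN^0_T\lesssim\NN^\sigma_T$.

The norm $\NN^\sigma_T$ defines the space $X_T$ of \cite[\S 8]{Chong}. A square integrable kernel has diagonals only for almost every $z$, and the suprema above are essential ones. To give $\rho_\Gamma=\rho^0_\Gamma$ a meaning, we require of elements of $X_T$ that $\rho^z_\Gamma$ and $\rho^z_\Lambda$ depend continuously on $z$ as distributions in $(t,x)$. By weak compactness the bounds then hold for every $z$. This continuity survives uniform limits, so $X_T$ is complete.

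The free evolutions of the three components are
\begin{align*}
U_\varphi(t)=e^{it\lapl_x},\qquad U_\Gamma(t)=e^{it(\lapl_x-\lapl_y)},\qquad U_\Lambda(t)=e^{it(\lapl_x+\lapl_y)} .
\end{align*}
A statement about $U$ applies to each of them, with the corresponding norm and the corresponding component of $X_T$. For $U_\varphi$ the variable $y$ is to be ignored. For a forcing term $F$ and an interval $J\subset[0,T]$ we write
\begin{align*}
\II_JF:=\int_Jdt\ U(-t)F(t),\qquad \DD F(t):=U(t)\,\II_{[0,t]}F .
\end{align*}
All of our forcing terms belong to $L^1(dt)H^{-1}$, because $L^1(dx)L^2(dy)\subset H^{-1}(\rr^2)$ in any linear coordinates. Hence these integrals make sense, and solving (\ref{TDHFB}) in distributions is equivalent to solving it in Duhamel form.

\medskip
\noindent\textbf{Main Statement and Structure}. The following contains the main theorem of \cite{Chong}.

\begin{thm}[Uniform in $N$ Local Well-Posedness]\label{main}
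Let $0<\sigma<\frac12$ and $R>0$. There is $T=T(\sigma,R,\norm{v}_{L^1})>0$ with the following property. For all $\beta>0$, all $N\ge1$ and all $u_0\in\XX^\sigma$ with $\norm{u_0}_{\XX^\sigma}<R$, the equations (\ref{TDHFB}) have exactly one solution
\begin{align*}
u\in C([0,T]\rightarrow\XX^\sigma)\cap X_T
\end{align*}
with $u(0)=u_0$. It satisfies $\NN^\sigma_T(u)\lesssim\norm{u_0}_{\XX^\sigma}$, and the map $u_0\mapsto u$ is Lipschitz uniformly in $N$ and $\beta$.
\end{thm}

For the global statement, let $\gamma=\Gamma-\varphi\otimes\overline\varphi$ and $\alpha=\Lambda-\varphi\otimes\varphi$. We call a triple \emph{quasi-free} if
\begin{align}\label{quasi-free}
G:=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&N^{-1}+\overline\gamma\end{pmatrix}\ge0\qquad\text{and}\qquad\Tr\Gamma<\infty .
\end{align}
These are the triples that come from quasi-free states with a finite expected number $N\Tr\Gamma$ of particles, cf. \cite{BBCFS}.

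\begin{cor}[Uniform in $N$ Global Well-Posedness]\label{global}
Suppose $u_0\in\XX^\sigma$ is quasi-free and $\Tr\Gamma_0\le M$. Then the solution extends to $u\in C([0,\infty)\rightarrow\XX^\sigma)$, it belongs to $X_T$ for every $T$, and
\begin{align*}
\NN^\sigma_T(u)\le Ce^{CT}\norm{u_0}_{\XX^\sigma},\qquad C=C(\sigma,M,\norm{v}_{L^1}).
\end{align*}
\end{cor}

\begin{remark}
The global corollary in \cite{Chong} is worded in terms of Sobolev norms alone, but its proof uses the pair excitation representation, which in our convention is $\gamma=N^{-1}\sh(k)\circ\overline{\sh(k)}$, $\alpha=N^{-1}\sh(k)\circ\ch(k)$. Such data satisfy (\ref{quasi-free}), since $G=N^{-1}ZZ^\ast$ where $Z$ is the column with entries $\sh(k)$ and $\ch(k)$. Corollary \ref{global} covers them without the extra derivative on the data and without the condition $v\ge0$. We make no global claim for data that violate (\ref{quasi-free}). We also do not reprove the time-independent bound that \cite{Chong} draws from the conservation of energy.
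\end{remark}

The free evolutions are estimated in \S\ref{hom} and the forcing terms in \S\ref{inhom}. Theorem \ref{main} and Corollary \ref{global} are deduced in \S\ref{nonlinear}. The norms with $s=0$ are needed only for the corollary. In \S\ref{hom} and \S\ref{inhom} we assume $T\le1$.

\section{Estimates for the Homogeneous Equations}\label{hom}

Let us use the coordinates $r=x-y$ and $w=\frac12(x+y)$, in which
\begin{align*}
\lapl_x-\lapl_y=2\bd_r\bd_w,\qquad \lapl_x+\lapl_y=2\bd_r^2+\tfrac12\bd_w^2 .
\end{align*}
Up to a translation, $\rho^z_K$ is the restriction of $K$ to $r=z$. So if $f_\xi(r)$ denotes the Fourier transform in $w$ of a Schwartz kernel $f$, then
\begin{align}\label{diagonals}
\big|\widehat{\rho^z_{U_\Gamma f}}(t,\xi)\big|=|f_\xi(z-2t\xi)|,\qquad
\big|\widehat{\rho^z_{U_\Lambda f}}(t,\xi)\big|=\big|(e^{2it\bd_r^2}f_\xi)(z)\big| .
\end{align}

\begin{prop}[Free Waves]\label{free}
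We have $\NN^s_T(Uf)\lesssim\norm{f}_{H^s}$. Moreover, $Uf\in X_T$ when $f\in H^\sigma$.
\end{prop}

\begin{proof}
By density we may take $f$ to be Schwartz. The group $e^{\pm it\lapl_y}$ is unitary on $L^2(dy)$, so Minkowski's inequality and (\ref{strichartz}) give
\begin{align}\label{strichartz2}
\norm{Uf}_{L^4(dt)L^\infty(dx)L^2(dy)}\le\norm{e^{it\lapl_x}f}_{L^2(dy)L^4(dt)L^\infty(dx)}\lesssim\norm{f}_{L^2},
\end{align}
and likewise with $x$ and $y$ exchanged. Since $U$ is unitary and commutes with derivatives, only the diagonals remain to be estimated. For $\Lambda$, the same two inequalities and (\ref{diagonals}) yield
\begin{align*}
\norm{\rho^z_{U_\Lambda f}}_{L^4(dt)H^s}\lesssim\Norm{\langle\xi\rangle^s\norm{e^{2it\bd_r^2}f_\xi}_{L^4(dt)L^\infty(dr)}}_{L^2(d\xi)}\lesssim\norm{f}_{H^s}.
\end{align*}
For $\Gamma$, let $\theta\in\{0,\varepsilon_s\}$. As $t$ runs over $[0,1]$, the point $z-2t\xi$ runs over an interval $E$ of length $2|\xi|$. By the H\"older and Sobolev inequalities,
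\begin{align*}
|\xi|^{1-2\theta}\int_0^1dt\ |f_\xi(z-2t\xi)|^2=\frac{1}{2|\xi|^{2\theta}}\int_Edr\ |f_\xi(r)|^2\lesssim\norm{f_\xi}^2_{L^{2/(1-2\theta)}}\lesssim\norm{f_\xi}^2_{H^\theta}.
\end{align*}
Integrating in $\xi$ gives $\norm{|\grad_x|^{\frac12-\theta}\rho^z_{U_\Gamma f}}_{L^2(dtdx)}\lesssim\norm{f}_{H^\theta}$, and $\theta\le s$.
\end{proof}

\begin{prop}[Local Smoothing]\label{smoothing}
For Schwartz $f$ we have $\sup_z\norm{\rho^z_{U_\Lambda f}}_{L^2(dt)H^{-s}}\lesssim\norm{f}_{H^{-s}}$.
\end{prop}

\begin{proof}
Write $(e^{2it\bd_r^2}f_\xi)(z)=\frac1{2\pi}\int d\eta\ e^{iz\eta-2it\eta^2}\widehat{f_\xi}(\eta)$. On $|\eta|\le1$ use Cauchy-Schwarz. On each half-line $\pm\eta>1$ substitute $\tau=2\eta^2$ and use Plancherel's theorem in $t$. This gives
\begin{align*}
\int_0^1dt\ \big|(e^{2it\bd_r^2}f_\xi)(z)\big|^2\lesssim\int d\eta\ \langle\eta\rangle^{-1}|\widehat{f_\xi}(\eta)|^2 .
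\end{align*}
Now multiply by $\langle\xi\rangle^{-2s}$ and integrate in $\xi$. The claim follows because $2s\le1$ implies $\langle\xi\rangle^{-2s}\langle\eta\rangle^{-1}\le(1+\xi^2+\eta^2)^{-s}$.
\end{proof}

\section{Estimates for the Inhomogeneous Equations}\label{inhom}

We first reduce every estimate of $\DD F$ to an estimate of $\II_JF$ in $H^s$. Let $q$ be the smallest time exponent in the norm at hand. Thus $q=2$ for $\Gamma$, and $q=4$ for $\varphi$ and $\Lambda$.

\begin{lem}[Bisection]\label{bisection}
Let $1<p<q$, and let $m_z(t)\ge0$ be measurable with $\sup_z\norm{m_z}_{L^p[0,T]}<\infty$. Suppose that for every interval $J\subset[0,T]$
\begin{align*}
\norm{\II_JF}_{H^s}\le\int dz\ |v_N(z)|\,\norm{m_z}_{L^p(J)} .
\end{align*}
Then $\DD F\in C([0,T]\rightarrow H^s)$ and $\NN^s_T(\DD F)\lesssim\norm{v}_{L^1}\sup_z\norm{m_z}_{L^p[0,T]}$. If $s=\sigma$, then $\DD F\in X_T$.
\end{lem}

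\begin{proof}
By H\"older's inequality in $z$, we have $\norm{\II_JF}_{H^s}\le\omega(J)^{1/p}$ for the nonatomic measure
\begin{align*}
\omega(J):=\norm{v}_{L^1}^{p-1}\int dz\ |v_N(z)|\int_Jdt\ m_z(t)^p .
\end{align*}
In particular, $g(t):=\II_{[0,t]}F$ is continuous in $H^s$. By homogeneity it suffices to show that $\NN^s_T(Ug)\lesssim1$ when $\omega([0,T])=1$.

Bisect $[0,T]$ repeatedly, so that stage $n$ consists of $2^n$ intervals of $\omega$-measure $2^{-n}$. Let $g_n$ be the step function which on each of these intervals equals the value of $g$ at the left endpoint. Then $g_0=0$, and $g_n\rightarrow g$ uniformly in $H^s$. On each interval of stage $n+1$, the function $U(g_{n+1}-g_n)$ is a free wave whose data have $H^s$ norm at most $2^{-n/p}$. There are $2^{n+1}$ such intervals and they are disjoint, so Proposition \ref{free} gives
\begin{align*}
\NN^s_T\big(U(g_{n+1}-g_n)\big)\lesssim2^{n/q}\,2^{-n/p}.
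\end{align*}
Since $p<q$, the series $Ug=\sum_nU(g_{n+1}-g_n)$ converges absolutely in this norm. When $s=\sigma$ its terms lie in $X_T$, and hence so does its sum.
\end{proof}

The singular linear term is now handled by duality.

\begin{prop}[Potential Term]\label{potential}
For $U=U_\Lambda$ and $F=v_N(x-y)\Lambda$ we have
\begin{align*}
\NN^s_T(\DD F)\lesssim T^{1/4}\norm{v}_{L^1}\NN^s_T(\Lambda).
\end{align*}
\end{prop}

\begin{proof}
For Schwartz $f$, Proposition \ref{smoothing} gives
\begin{align*}
|\langle\II_JF,f\rangle|=\Big|\int dz\ v_N(z)\int_Jdt\ \langle\rho^z_\Lambda,\rho^z_{U_\Lambda f}\rangle\Big|
\lesssim\norm{f}_{H^{-s}}\int dz\ |v_N(z)|\,\norm{\rho^z_\Lambda}_{L^2(J)H^s}.
\end{align*}
Apply Lemma \ref{bisection} with $p=2$ and $q=4$, and then H\"older's inequality in time.
\end{proof}

To treat products, let $\delta_h^ef=f(\cdot+he)-f$ for a coordinate unit vector $e$, and set
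\begin{align*}
[f]_\sigma^2:=\sum_e\int_0^1\frac{dh}{h^{1+2\sigma}}\ \norm{\delta^e_hf}^2_{L^2},\qquad [f]_0:=0 .
\end{align*}
By Plancherel's theorem, $[f]_\sigma^2\sim\int d\zeta\ \min(|\zeta|^2,|\zeta|^{2\sigma})|\hat f(\zeta)|^2$. Consequently
\begin{align}\label{differences}
\norm{f}_{H^s}\sim\norm{f}_{L^2}+[f]_s,\qquad [f]_\sigma\lesssim\Norm{|\grad|^{\frac12}f}_{L^2}.
\end{align}
The only product rule we need is the identity
\begin{align}\label{leibniz}
\delta^e_h(ab)=a\,\delta^e_hb+(\delta^e_ha)\,b(\cdot+he).
\end{align}

\begin{prop}[Product Terms]\label{product}
Let $F=\int dz\ v_N(z)\,a_z(t,x)\,b_z(t,x,y)$. Then, for each of the three evolutions,
\begin{align*}
\NN^s_T(\DD F)\lesssim T^{1/4}\norm{v}_{L^1}\sup_z\Big(&\norm{a_z}_{L^2(dt)(L^2+L^\infty)}\norm{b_z}_{L^\infty(dt)H^s}\\
&+\Norm{[a_z]_s}_{L^2(dt)}\norm{b_z}_{L^\infty(dt)L^2}\Big).
\end{align*}
The same holds with $a_z(t,y)$ in place of $a_z(t,x)$.
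\end{prop}

\begin{proof}
Fix $z$ and drop it from the notation. At each time,
\begin{align*}
|\langle ab,Uf\rangle|\le\norm{a}_{L^2+L^\infty}\norm{b}_{L^2}\big(\norm{Uf}_{L^\infty(dx)L^2(dy)}+\norm{Uf}_{L^2}\big).
\end{align*}
By (\ref{strichartz2}), the last factor has $L^4[0,1]$ norm $\lesssim\norm{f}_{L^2}$. Therefore
\begin{align}\label{L2-product}
\norm{\II_J(ab)}_{L^2}\lesssim\Norm{\norm{a}_{L^2+L^\infty}\norm{b}_{L^2}}_{L^{4/3}(J)} .
\end{align}
Translations commute with $\II_J$, so (\ref{leibniz}) and (\ref{L2-product}) give
\begin{align*}
\norm{\delta^e_h\II_J(ab)}_{L^2}\lesssim\Norm{\norm{a}_{L^2+L^\infty}\norm{\delta^e_hb}_{L^2}+\norm{\delta^e_ha}_{L^2(\rr)}\norm{b}_{L^2}}_{L^{4/3}(J)} .
\end{align*}
Take the $L^2(h^{-1-2\sigma}dh)$ norm and move it inside the $L^{4/3}(J)$ norm by Minkowski's inequality. Together with (\ref{differences}) and (\ref{L2-product}), this shows that
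\begin{align*}
\norm{\II_J(ab)}_{H^s}\lesssim\Norm{\norm{a}_{L^2+L^\infty}\norm{b}_{H^s}+[a]_s\norm{b}_{L^2}}_{L^{4/3}(J)} .
\end{align*}
Integrate against $|v_N(z)|$, apply Lemma \ref{bisection} with $p=\frac43$, and use H\"older's inequality in time. If $a$ depends on $y$, use (\ref{strichartz2}) with the variables exchanged.
\end{proof}

\section{The TDHFB Equations}\label{nonlinear}

Let $A$ stand for any of the kernels $\Gamma$, $\Lambda$, $\varphi\otimes\varphi$, $\varphi\otimes\overline\varphi$ and their conjugates. This list is closed under transposition. Let $B$ stand for any of these kernels or for $\varphi,\overline\varphi$. Up to a constant factor and a transposition, each nonlinear term in (\ref{TDHFB}) has one of the two forms
\begin{subequations}\label{forms}
\begin{align}
(\kappa(A)B)(x,y)=&\ \int dz\ v_N(z)\,\rho^z_A(x-z)\,B(x-z,y),\\
(v_N\ast\rho_A)(x)B(x,y)=&\ \int dz\ v_N(z)\,\rho^0_A(x-z)\,B(x,y).
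\end{align}
\end{subequations}
Thus Proposition \ref{product} applies to all of them, and it remains to bound the factors. For the diagonals of $\Gamma$ we have
\begin{align}\label{gamma-factor}
\norm{\rho^z_\Gamma}_{L^2+L^\infty}\lesssim\Norm{|\grad_x|^{\frac12-\varepsilon}\rho^z_\Gamma}_{L^2},\qquad
[\rho^z_\Gamma]_\sigma\lesssim\Norm{|\grad_x|^{\frac12}\rho^z_\Gamma}_{L^2}.
\end{align}
The second inequality is (\ref{differences}). For the first, put the frequencies $|\xi|>1$ in $L^2$, and put the rest in $L^\infty$ by Cauchy-Schwarz, using that $|\xi|^{2\varepsilon-1}$ is integrable near $0$.\footnote{This is the reason for assuming $\sigma>0$.} For a tensor product, (\ref{differences}) and (\ref{leibniz}) give
\begin{subequations}\label{tensor-factor}
\begin{align}
\norm{\rho^z_{\varphi\otimes\psi}}_{H^s}\lesssim&\ \norm{\varphi}_{L^\infty}\norm{\psi}_{H^s}+\norm{\varphi}_{H^s}\norm{\psi}_{L^\infty},\\
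\norm{\varphi\otimes\psi}_{H^s}\lesssim&\ \norm{\varphi}_{L^2}\norm{\psi}_{H^s}+\norm{\varphi}_{H^s}\norm{\psi}_{L^2}.
\end{align}
\end{subequations}
The remaining factors, namely $\rho^z_\Lambda$, $\varphi$, $\Gamma$ and $\Lambda$, are controlled directly by $\NN^s_T(u)$.

\subsection{Proof of Theorem \ref{main}}

We work in the real Banach space $Y_T=C([0,T]\rightarrow\XX^\sigma)\cap X_T$ with $T\le1$. Write (\ref{TDHFB}) as
\begin{align*}
u=Uu_0+\QQ(u),
\end{align*}
where $\QQ(u)=i\DD F$ and $F$ collects the nonlinear terms and the term $-N^{-1}v_N(x-y)\Lambda$. The $\Gamma$ component of $F$ is anti-Hermitian and the $\Lambda$ component is symmetric, so $\QQ$ preserves the symmetries in $\XX^\sigma$.

The map $\QQ$ is a finite sum of real-multilinear expressions in $u$, of degrees one to four. By Propositions \ref{potential} and \ref{product} and the bounds (\ref{gamma-factor}), (\ref{tensor-factor}), each of these multilinear maps has norm $\lesssim T^{1/4}\norm{v}_{L^1}$ with respect to $\NN^\sigma_T$. By Lemma \ref{bisection}, its values are continuous in time and lie in $X_T$. Hence $\QQ$ maps $Y_T$ to itself, $\QQ(0)=0$, and on the ball of radius $L$
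\begin{align}\label{contraction}
\NN^\sigma_T\big(\QQ(u)-\QQ(u')\big)\le C_1T^{1/4}\norm{v}_{L^1}(1+L)^3\,\NN^\sigma_T(u-u').
\end{align}
Proposition \ref{free} gives $\NN^\sigma_T(Uu_0)\le C_0\norm{u_0}_{\XX^\sigma}$. Both $C_0$ and $C_1$ depend only on $\sigma$.

Take $L=2C_0R$, and choose $T$ so that the factor in (\ref{contraction}) is at most $\frac12$. Then $u\mapsto Uu_0+\QQ(u)$ is a contraction of the closed ball of radius $L$. Its fixed point is a solution with $\NN^\sigma_T(u)\le2C_0\norm{u_0}_{\XX^\sigma}$, and it depends on $u_0$ with Lipschitz constant $2C_0$.

Finally, any two solutions in $Y_T$ with the same data lie in some ball. By (\ref{contraction}) they agree on an interval whose length depends only on $\sigma$, $\norm{v}_{L^1}$ and the radius of that ball. Finitely many such steps cover $[0,T]$. \qed

\begin{remark}\label{stability}
The proof works with any real even $\tilde v$ satisfying $\norm{\tilde v}_{L^1}\le\norm{v}_{L^1}$ in place of $v_N$. Since $\QQ$ is linear in the potential, the corresponding solution $\tilde u$ with the same data satisfies $\NN^\sigma_T(u-\tilde u)\le C(\sigma,R)\norm{v_N-\tilde v}_{L^1}$.
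\end{remark}

\subsection{Global Well-Posedness of the TDHFB Equations}

We first check that positivity and the bound on the particle number persist at our level of regularity.

\begin{lem}[Positivity and Particle Number]\label{conservation}
If $u_0$ is quasi-free and $\Tr\Gamma_0\le M$, then the solution of Theorem \ref{main} is quasi-free with $\Tr\Gamma(t)\le M$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
The set defined by $G\ge0$ and $\Tr\Gamma\le M$ is closed in $\XX^\sigma$, by Fatou's lemma. By Remark \ref{stability} we may therefore truncate $v_N$ and assume that it is bounded. Then $P$ and $\kappa(\Gamma)$ are Hilbert-Schmidt and $W$ is bounded, uniformly in time. Also $v_N\ast\rho_\Gamma\in L^2(dt)L^\infty(dx)$ by (\ref{gamma-factor}).

Subtracting the equations for $\varphi\otimes\overline\varphi$ and $\varphi\otimes\varphi$ from those for $\Gamma$ and $\Lambda$ yields
\begin{align*}
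i\bd_t\gamma=&\ [H-\lapl,\gamma]+P\overline\alpha-\alpha\overline P,\\
i\bd_t\alpha=&\ (H-\lapl)\alpha+\alpha(\overline H-\lapl)+P(N^{-1}+\overline\gamma)+\gamma P .
\end{align*}
In matrix form, this says
\begin{align*}
i\bd_tG=\mathcal{A}G-G\mathcal{A}^\ast,\qquad
\mathcal{A}=\begin{pmatrix}-\lapl&0\\0&\lapl\end{pmatrix}+\begin{pmatrix}H&P\\-\overline P&-\overline H\end{pmatrix}.
\end{align*}
The first matrix is self-adjoint, and the operator norm of the second is integrable in time. So the Dyson series defines a bounded propagator $\mathcal{V}(t)$ for $\mathcal{A}$. By Gronwall's inequality the linear equation for $G$ has only one bounded solution in Duhamel form. Hence $G(t)=\mathcal{V}(t)G(0)\mathcal{V}(t)^\ast\ge0$.

Similarly, let $\mathcal{U}(t,t')$ be the unitary propagator of $H-\lapl$. Then (\ref{gamma-eq}) gives
\begin{align*}
\Gamma(t)=\mathcal{U}(t,0)\Gamma_0\,\mathcal{U}(t,0)^\ast-i\int_0^tdt'\ \mathcal{U}(t,t')\big(P\overline\Lambda-\Lambda\overline P-[W,\varphi\otimes\overline\varphi]\big)(t')\,\mathcal{U}(t,t')^\ast .
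\end{align*}
The integrand is bounded in trace norm. Its trace vanishes, because the commutator is traceless and $\Tr P\overline\Lambda=\int dxdy\ v_N(x-y)|\Lambda|^2=\Tr\Lambda\overline P$. Thus $\Tr\Gamma(t)=\Tr\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Constants may now depend on $\sigma$, $M$ and $\norm{v}_{L^1}$. Let $[0,T^\ast)$ be the maximal interval of existence. Applying Lemma \ref{conservation} step by step, we have $G\ge0$ and $\Tr\Gamma=\norm{\varphi}_{L^2}^2+\Tr\gamma\le M$ on this interval. The Cauchy-Schwarz inequality for the form $G$ gives $\alpha\alpha^\ast\le(1+M)\gamma$, and therefore
\begin{align}\label{L2-bound}
\norm{u(t)}_{\XX^0}\lesssim1 .
\end{align}
Moreover, the spectral decomposition $\Gamma=\sum_j\lambda_je_j\otimes\overline{e_j}$ has $\lambda_j\ge0$. It shows that $\norm{\rho^z_\Gamma(t)}_{L^1}\le\sum_j\lambda_j\le M$ for almost every $(t,z)$.

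Consider any interval $[t_0,t_0+T]\subset[0,T^\ast)$ with $T\le1$, and let $\NN^0$ and $\NN^\sigma$ be the norms of $u$ on it. Both are finite. The $L^1$ bound controls the frequencies $|\xi|\le1$ of $\rho^z_\Gamma$, and $\NN^0$ controls the others. So $\norm{\rho^z_\Gamma}_{L^2(dtdx)}\lesssim1+\NN^0$ for almost every $z$, and by continuity for every $z$. Combining this with (\ref{gamma-factor}), (\ref{tensor-factor}) and (\ref{L2-bound}), we see that the factors in (\ref{forms}) obey
\begin{align*}
\sup_z\norm{\rho^z_A}_{L^2(dtdx)}&\lesssim1+\NN^0, & \norm{B}_{L^\infty(dt)L^2}&\lesssim1,\\
\sup_z\Norm{[\rho^z_A]_\sigma}_{L^2(dt)}&\lesssim(1+\NN^0)\NN^\sigma, & \norm{B}_{L^\infty(dt)H^\sigma}&\lesssim\NN^\sigma .
\end{align*}
Propositions \ref{free}, \ref{potential} and \ref{product}, with $s=0$ and with $s=\sigma$, now give
\begin{align*}
\NN^0\lesssim1+T^{1/4}\NN^0,\qquad \NN^\sigma\lesssim\norm{u(t_0)}_{\XX^\sigma}+T^{1/4}(1+\NN^0)\NN^\sigma .
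\end{align*}
Hence there is $T_0=T_0(\sigma,M,\norm{v}_{L^1})>0$ such that, for $T\le T_0$, the first inequality gives $\NN^0\lesssim1$ and the second then gives $\NN^\sigma\lesssim\norm{u(t_0)}_{\XX^\sigma}$.

Iterating over intervals of length at most $T_0$ proves $\NN^\sigma_T(u)\le Ce^{CT}\norm{u_0}_{\XX^\sigma}$ for every $T<T^\ast$. If $T^\ast$ were finite, $\norm{u(t)}_{\XX^\sigma}$ would stay bounded up to $T^\ast$, and Theorem \ref{main} would continue the solution past it. So $T^\ast=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCFS} V. Bach, S. Breteaux, T. Chen, J. Fr\"ohlich, and I. M. Sigal, \emph{The time-dependent Hartree-Fock-Bogoliubov equations for Bosons}, J. Evol. Equ. \textbf{22} (2022), no. 46; arXiv:1602.05171.

\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14} (1990), 807--836.

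\bibitem{Chong} J. J. W. Chong, \emph{Uniform in $N$ global well-posedness of the time-dependent Hartree-Fock-Bogoliubov equations in $\rr^{1+1}$}, Lett. Math. Phys. \textbf{108} (2018); arXiv:1704.00955.

\bibitem{CGMZ} J. Chong, M. Grillakis, M. Machedon, and Z. Zhao, \emph{Global estimates for the Hartree-Fock-Bogoliubov equations}, Comm. Partial Differential Equations \textbf{46} (2021), 2015--2055; arXiv:2008.01753.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{GM13} M. Grillakis and M. Machedon, \emph{Beyond mean field: on the role of pair excitations in the evolution of condensates}, J. Fixed Point Theory Appl. \textbf{14} (2013), 91--111.

\bibitem{GM17} M. Grillakis and M. Machedon, \emph{Pair excitations and the mean field approximation of interacting Bosons, II}, Comm. Partial Differential Equations \textbf{42} (2017), 24--67.

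\bibitem{GM19} M. Grillakis and M. Machedon, \emph{Uniform in $N$ estimates for a Bosonic system of Hartree-Fock-Bogoliubov type}, Comm. Partial Differential Equations \textbf{44} (2019); arXiv:1808.06448.

\bibitem{Hong} Y. Hong, \emph{Strichartz estimates for $N$-body Schr\"odinger operators with small potential interactions}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 5355--5365.

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{Tao} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics, vol. 106, Amer. Math. Soc., 2006.

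\bibitem{Tsutsumi} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\end{thebibliography}

\end{document}
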